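\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\DIV}{div}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}

\begin{document}

\title[Representations of $E(4,4)$: characters and homology.]
{Representations of the exceptional Lie superalgebra $E(4,4)$:
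characters and homology of complexes.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantarini, Caselli and Kac recently classified the degenerate Verma modules
over the exceptional linearly compact Lie superalgebra $E(4,4)$. They arranged
these modules in complexes and posed the problem of computing their cohomology.

We solve this problem and find the characters of all irreducible locally finite
$E(4,4)$-modules. We determine the composition factors of every Verma module and
the image of every morphism between Verma modules. The main tool is cohomological
induction from a subalgebra attached to one odd element of square zero.
\end{abstract}
\maketitle

\section{Introduction.}

Kac's list [K] of simple infinite-dimensional linearly compact Lie superalgebras
has five exceptional members: $E(1,6)$, $E(3,6)$, $E(3,8)$, $E(4,4)$ and
$E(5,10)$. Kac and Rudakov began the study of their irreducible representations in
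[KR1]. The problem has two stages. One first finds the degenerate, that is
reducible, Verma modules, and then one has to describe their irreducible
quotients. For $E(3,6)$ both stages were completed in [KR1, KR2, KR3], where the
characters were obtained from the homology of complexes of degenerate modules.
The first stage has since been carried out for the other four algebras
[BKL, CCK1, CCK3, CCK4]. See [B] for homology in the case of $E(1,6)$.

In this article we carry out the second stage for $E(4,4)$. This algebra differs
from the other four in that its degree zero component is not a reductive Lie
algebra. It is the superalgebra $\hat{\fp}(4)$, whose irreducible modules were
described by Serganova [S1]. Cantarini, Caselli and Kac [CCK3] classified the
degenerate Verma modules over $E(4,4)$ and their morphisms. They assembled these
into \emph{exceptional de Rham complexes} and stated the computation of their
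cohomology as an open problem.

We find the composition factors of all Verma modules (Theorem~\ref{T:factors})
and the character and rank of every irreducible module (Theorem~\ref{T:char}). We
also find the image of every morphism between Verma modules
(Theorem~\ref{T:mor}). This gives the homology of every complex made of such
morphisms, in particular of those in [CCK3] (Theorem~\ref{T:hom}). We do not use
the classification of [CCK3], one step of which relies on a computer. It comes out
again along the way.

The complexes are infinite in both directions, a feature for which [CCK3] has no
explanation. Here they all arise from one short exact sequence of infinitely
generated $\CC[\p_1,\dots,\p_4]$-modules. The two halves of a complex correspond to
the lowest and the highest cohomology of one family of bundles on $\mathbb P^3$.

Several ideas come from elsewhere. The short exact sequence is an odd reflection in
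the sense of Penkov [P]. The irreducibility test of Section~4 is modelled on
Serganova's treatment of Cartan type superalgebras [S2]. The duality of Section~3
is that of [CCK2]. The exact complexes are analogues of the Tate resolutions of
[BGG, EFS].

The ground field is $\CC$. We do not distinguish a module from its parity shift.

\section{General remarks on induced modules.}

Let $L=\bigoplus_{j\geq-1}\fg_j$ be a graded Lie superalgebra with
finite-dimensional components and a grading element $Y\in\fg_0$. Put
$L_+=\bigoplus_{j>0}\fg_j$ and $L_0=\fg_0+L_+$. For a $\fg_0$-module $X$, on which
we let $L_+$ act by zero, put
\[
M(X)=U(L)\otimes_{U(L_0)}X=U(\fg_{-1})\otimes X .
\]
If $W$ is finite-dimensional and irreducible, $M(W)$ is called a \emph{Verma
module}. It has a unique irreducible quotient $I(W)$, its \emph{head}. By [KR1],
the modules $I(W)$ are exactly the irreducible continuous $L_0$-locally finite
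modules over the completion of $L$.

The element $Y$ is diagonalizable on all modules below. Its eigenvalues are called
\emph{degrees}, and the component of highest degree is called the \emph{top}. A
vector is \emph{singular} if $L_+$ annihilates it.

Let $W_4$ be the Lie algebra of polynomial vector fields in $x_1,\dots,x_4$ and
$S_4$ the subalgebra of divergence-free fields. Put $V=\langle x_i\rangle$ and
$V^*=\langle\p_i\rangle$. We write $F(a,b,c)$ for the irreducible $s\ell_4$-module
with highest weight $(a,b,c)$, so that $V=F(1,0,0)$. The positive root vectors are
the $x_i\p_j$ with $i<j$.

\begin{Proposition}[Rudakov {[R1, R2]}]\label{P:R}
\textup{(a)} A Verma module over $W_4$ is irreducible unless it is one of the
modules $\Omega_k=M(\Lambda^kV^*)$, $0\leq k\leq3$. The dual de Rham complex
$0\to\Omega_4\to\dots\to\Omega_0\to\CC\to0$ is exact, and the images $Z_k$ of the
maps $\Omega_{k+1}\to\Omega_k$ are irreducible.

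\textup{(b)} The $S_4$-module induced from $F(a,b,c)$ has no singular vectors
outside its top if $a+b+c\geq2$. For $F(0,1,0)=\Lambda^2V$ the only singular
highest weight vector outside the top is, up to a factor,
$\sum_j\p_j\otimes(x_1\wedge x_j)$.
\end{Proposition}

We also need the derived Bernstein functors; see [EW], [KV, Ch.~II], and [Sa] for
superalgebras. Let $H=S(GL_1\times GL_3)\subset SL_4$, with Lie algebra
$\mathfrak h$. Let $\fl\supset s\ell_4$ be a Lie superalgebra which is a sum of
finite-dimensional $s\ell_4$-modules. For an $\fl$-module $N$ on which the action
of $\mathfrak h$ integrates to $H$, put
\[
\Pi_jN=\bigoplus_F F\otimes H_j(s\ell_4,\mathfrak h;F^*\otimes N),
\]
where $F$ runs over the irreducible $SL_4$-modules. These functors commute with
tensoring by $SL_4$-modules. Applying $\Pi_j$ to the action map
$\fl\otimes N\to N$ makes $\Pi_jN$ an $\fl$-module. We use the following standard
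properties.
\begin{enumerate}
\item[(P1)] A short exact sequence gives a long exact sequence of $\fl$-modules,
and $\Pi_j=0$ unless $0\leq j\leq6$.
\item[(P2)] If $N$ is a direct sum of $s\ell_4$-modules of finite length, then
$\Pi_0N$ is its largest $SL_4$-integrable quotient.
\item[(P3)] If $s\ell_4\subset\fg_0$, then $\Pi_jM(X)=M(\Pi_jX)$.
\item[(P4)] (Kostant's theorem [Ko].) Let $N$ be the generalized Verma module over
$s\ell_4$ induced from the irreducible $H$-module with highest weight
$\mu=(\mu_1,\dots,\mu_4)$, and let $\rho=(3,2,1,0)$. If two coordinates of
$\mu+\rho$ coincide, all $\Pi_jN$ vanish. Otherwise $\Pi_jN\neq0$ only when $j$ is
the number of coordinates of $\mu+\rho$ exceeding the first one. This $\Pi_jN$ is
irreducible, and its highest weight is obtained by sorting $\mu+\rho$ and
subtracting $\rho$.
\end{enumerate}

\section{Construction and basic properties of $E(4,4)$.}

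From now on $L$ is the polynomial form of $E(4,4)$ [CK]. Its even part is $W_4$, its
odd part is the space of $1$-forms, and
\[
[X,\omega]=L_X\omega-\tfrac12(\DIV X)\,\omega,\qquad
[\omega,\omega']=d\omega\wedge\omega'+\omega\wedge d\omega' .
\]
Here $3$-forms are identified with vector fields by contraction with the volume
form. The grading element is $Y=\sum x_i\p_i$. Writing $d_i=dx_i$, we have
\[
\fg_{-1}=\langle\p_i,d_i\rangle,\qquad
\fg_0=g\ell_4\oplus\fa\oplus\fb=\hat{\fp}(4),
\]
where $\fa$ is spanned by the forms $\alpha_{ij}=x_id_j-x_jd_i$ and $\fb$ by the
forms $d(x_ix_j)$.

The $\fg_0$-module $\fg_{-1}$ is irreducible. The bracket
$[\alpha_{12},\alpha_{34}]$ is a non-zero multiple of $Y$, and $\alpha_{12}$
anticommutes with the other $\alpha_{ij}$. Thus $\fg_0$ is perfect. The quotient
$\fg_0/\CC Y$ is $\ZZ$-graded, with components $\fa$, $s\ell_4$, $\fb$. Exact forms
anticommute with each other and are normalized by $S_4$. We put
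\[
R=\CC[\p_1,\dots,\p_4],\qquad \dd=d_4d_3d_2d_1 ,
\]
so that $U(\fg_{-1})=R\otimes\Lambda[d_1,\dots,d_4]$.

Let $K_t(a,b,c)$ be the $\fg_0$-module induced from the $(g\ell_4+\fb)$-module
$F(a,b,c)$, on which $Y$ acts by $t\in\CC$ and $\fb$ by zero. A $\fg_0$-module $W$
on which $Y=t$ receives a non-zero map from $K_t(a,b,c)$ exactly when the space of
invariants $W^{\fb}$ contains $F(a,b,c)$.

\begin{Proposition}[Serganova {[S1]}; see {[CCK3, \S3]}]\label{P:S}
\textup{(a)} The module $K_t(\lambda)$ has a unique irreducible quotient
$W_t(\lambda)$, unless $t\neq0$ and $\lambda=(0,b,0)$ with $b\geq1$. In that case it
has two, $W_t(0,b,0)$ and $W_t(0,b+1,0)$. The only isomorphisms among the
$W_t(\lambda)$ are $W_t(0,0,0)\cong W_t(0,1,0)$ for $t\neq0$.

\textup{(b)} Put $W^A_t(a)=W_t(a,0,0)$ for $a\geq1$, $W^B_t(c)=W_t(0,0,c)$ for
$c\geq1$, and $W^B_t(0)=W_t(0,1,0)$. As $s\ell_4$-modules,
\[
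W^A_t(a)\cong(V\oplus V^*)\otimes F(a-1,0,0),\qquad
W^B_t(c)\cong(V\oplus V^*)\otimes F(0,0,c+1),
\]
with $V$ and $V^*$ of opposite parity. The exceptions are $W^A_0(2)$ and
$W^B_0(0)$, where the trivial summand has to be removed.

\textup{(c)} $W^A_t(1)^*\cong W^A_{-t}(1)$, and $W^A_t(a)^*\cong W^B_{-t}(a-2)$ for
$a\geq2$.
\end{Proposition}

Note that $\fg_{-1}=W^A_{-1}(1)$ and $W_0(0,0,0)=\CC$. We put
\[
A_t(a)=M(W^A_t(a)),\qquad B_t(c)=M(W^B_t(c)),\qquad O=M(\CC).
\]
The heads of $A_t(a)$ and $B_t(c)$ are denoted by $I_t(a)$ and $J_t(c)$.

Call an $L$-module \emph{finite} if it is an iterated extension of subquotients of
Verma modules. Its \emph{rank} $\rk$ is its rank over $R$, and torsion always refers
to $R$. Thus $\rk M(W)=16\dim W$.

\begin{Lemma}\label{L:tor}
A finite module has finite length over $W_4$. Its torsion is a finite-dimensional
$L$-submodule. Every irreducible module $I(W)\neq\CC$ is torsion-free.
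\end{Lemma}

\begin{proof}
Over $W_4$ the module $M(W)$ is generated by a finite-dimensional subspace stable
under the vector fields vanishing at $0$. So it has a finite filtration by quotients
of Verma modules over $W_4$, and Proposition~\ref{P:R}(a) gives finite length. The
torsion is $L$-stable because $\ad f$ is locally nilpotent on $U(L)$ for $f\in R$.
All irreducible $W_4$-modules in Proposition~\ref{P:R}(a) except $\CC$ are
torsion-free, so the torsion is finite-dimensional. Since $L$ is simple, it acts
trivially on finite-dimensional modules.
\end{proof}

\begin{Lemma}\label{L:dual}
Let $W$ be a finite-dimensional irreducible $\fg_0$-module.

\textup{(a)} $M(W)$ and $M(W^*)$ have the same number of composition factors
different from $\CC$.

\textup{(b)} If $W\neq\CC$, the socle of $M(W)$ is irreducible, and its rank is
$\rk I(W^*)$.
\end{Lemma}

\begin{proof}
We use the duality of [CCK2] in the following form. View $M(W)$ as the space of
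$W$-valued distributions supported at the origin of the superspace $\fg_{-1}$. An
element $x\in L$ acts by a polynomial differential operator $\rho_W(x)$, which is
the sum of a vector field and a $\fg_0$-valued function. Up to sign, the divergence
of this field is the supertrace of the function on $\fg_{-1}$. It vanishes because
$\fg_0$ is perfect. Hence the formal adjoint of $\rho_W(x)$ is $-\rho_{W^*}(x)$.

Let $N\subset M(W)$ be a submodule. It is the image of an operator $P$ with constant
coefficients, defined on a free $U(\fg_{-1})$-module of finite rank. Write
$\rho_W(x)P=\sum P_\gamma\xi^\gamma$, where the $\xi^\gamma$ are monomials in the
coordinates and the $P_\gamma$ have constant coefficients. Taking commutators with
$\fg_{-1}$ shows, by descending induction on $\gamma$, that each $P_\gamma$ has
image in $N$. So each $P_\gamma$ factors through $P$, and $\rho_W(x)P=Px'$ for some
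differential operator $x'$. Passing to adjoints, we see that
$N^\perp=\ker P^\dagger$ is a submodule of $M(W^*)$.

This $N^\perp$ is the orthogonal complement of $N$ for the perfect $R$-valued
pairing of $M(W)$ with $M(W^*)$, given by the coefficient of $\dd$ with
$\p\mapsto-\p$ in one argument. Call $N$ saturated if $M(W)/N$ is torsion-free. Then
$N\mapsto N^\perp$ is an order-reversing bijection on saturated submodules, and it
exchanges rank and corank. By Lemma~\ref{L:tor}, the length of a maximal chain of
saturated submodules is the number in (a). This proves (a).

If $W\neq\CC$, the maximal submodule of $M(W^*)$ is saturated. So $M(W)$ has a least
non-zero saturated submodule, and its rank is $\rk I(W^*)$. It is the saturation of
every irreducible submodule, which gives (b).
\end{proof}

\section{Degeneracy conditions.}

\begin{Lemma}\label{L:odd}
Let $u$ be a singular vector of an $L$-module which is an $s\ell_4$-highest weight
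vector of weight $(a,b,c)$. If $(a,b)\neq(0,0)$, then $d_1u\in U(L)\,\dd u$. If
$(b,c)\neq(0,0)$, then $u\in U(L)\,d_1u$.
\end{Lemma}

\begin{proof}
Put $u_0=u$ and $u_k=d_ku_{k-1}$. For $\{i,j,k,l\}=\{1,2,3,4\}$ let
$\omega=x_ix_jd_l\in\fg_1$. Then
\[
[\omega,d_k]=d\omega\wedge d_k=\pm(x_i\p_i-x_j\p_j).
\]
For $m<k$ the bracket $[\omega,d_m]$ is a multiple of $x_m\p_k$, which commutes with
$d_1,\dots,d_{k-1}$ and annihilates $u$. Hence $\omega u_{k-1}=0$ and
\[
\omega u_k=\pm(\mu_i-\mu_j)\,u_{k-1},
\]
where $\mu$ is the weight of $u_{k-1}$. So $u_{k-1}\in U(L)u_k$ unless the three
numbers $\mu_i$, $i\neq k$, are equal.

Let $\lambda_1\geq\dots\geq\lambda_4$ be the coordinates of the weight of $u$. Up to
a common shift, the triples for $k=1,2,3,4$ are
\[
(\lambda_2,\lambda_3,\lambda_4),\quad(\lambda_1+1,\lambda_3,\lambda_4),\quad
(\lambda_1+1,\lambda_2+1,\lambda_4),\quad(\lambda_1,\lambda_2,\lambda_3).
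\]
The second and third are never constant. The first is constant only if $b=c=0$, and
the last only if $a=b=0$.
\end{proof}

\begin{Lemma}\label{L:flat}
The subspace $M^\flat=\dd R\otimes W^{\fb}$ of $M(W)$ consists of the vectors
annihilated by all exact forms. It is the $S_4$-module induced from $W^{\fb}$, and
it meets every non-zero submodule of $M(W)$.
\end{Lemma}

\begin{proof}
The common kernel of the $d_i$ is $\dd R\otimes W$. On this space $\fb$ acts only
through $W$, because $[\fb,\p_j]\subset\langle d_i\rangle$. So $M^\flat$ is the
common kernel of the $d_i$ and $\fb$. These span a finite-dimensional odd abelian
subalgebra, so their common kernel meets every non-zero submodule.

Commuting an exact form past elements of $R$ produces exact forms. Each of them lies
in $\langle d_i\rangle+\fb+L_+$, so all exact forms annihilate $M^\flat$. Hence
$M^\flat$ is stable under $S_4$. It is freely generated over $R$ by its top, and so
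it is an induced module.
\end{proof}

\begin{Theorem}\label{T:irr}
A Verma module other than $A_t(a)$, $B_t(c)$ and $O$ is irreducible.
\end{Theorem}

\begin{proof}
Let $N$ be a non-zero submodule of such a module $M(W)$. By
Proposition~\ref{P:S}(a), $W^{\fb}$ has no component $F(a,0,0)$ or $F(0,0,c)$ with
$a,c\geq0$. The top of $N\cap M^\flat$ contains a highest weight vector $n$ which is
singular for $S_4$. If $n=\dd v$ with $v\in W^{\fb}$, then $v\in N$ by
Lemma~\ref{L:odd}, and $N=M(W)$.

Otherwise Proposition~\ref{P:R}(b) gives $n=\dd\sum_j\p_jv_{1j}$, where the vectors
$v_{ij}=-v_{ji}$ span a copy of $\Lambda^2V$ in $W^{\fb}$. Then $W$ is a quotient of
$K_t(0,1,0)$ other than $W^B_t(0)$, so $W=W_t(0,2,0)$.

We claim that $\alpha_{12}v_{12}\neq0$. The module $W$ is spanned by products of
distinct $\alpha_{ij}$ applied to some $v_{kl}$. The element
$\frac12(x_1\p_1+x_2\p_2-x_3\p_3-x_4\p_4)$ has the eigenvalue $2$ on $W$. A product
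with this eigenvalue involves $\alpha_{12}$ and $v_{12}$ but not $\alpha_{34}$. In
it $\alpha_{12}$ can be moved to the right, and the claim follows.

Let $\omega=x_2^2d_1$. For every polynomial $f$ we have
\[
[df,\omega]=\pm2x_2\bigl((\p_3f)\p_4-(\p_4f)\p_3\bigr).
\]
This is a combination of $x_2\p_3$, $x_2\p_4$ and elements of $S_4$ of positive
degree, so it annihilates $n$. Therefore $\omega n\in M^\flat$, and $\omega n$
equals its part divisible by $\dd$. The terms arising from the brackets
$[\omega,d_i]$ contain at most three factors $d_k$. Hence
\[
\omega n=\dd\sum_j[\omega,\p_j]v_{1j}=-2\,\dd\,(x_2d_1)v_{12}
=\dd\,\alpha_{12}v_{12}.
\]
Since $\alpha_{12}v_{12}$ is a highest weight vector of weight $(0,2,0)$,
Lemma~\ref{L:odd} again gives $N=M(W)$.
\end{proof}

\begin{Corollary}\label{C:soc}
\textup{(a)} Let $a\geq2$, and let $v\in W^A_t(a)$ be the highest weight vector of
weight $(a,0,0)$. Every non-zero submodule of $A_t(a)$ contains $d_1v$.

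\textup{(b)} $\rk I_t(2)\geq64$ for all $t$.
\end{Corollary}

\begin{proof}
(a) By Proposition~\ref{P:S}(a),(b), the $\fb$-invariants of $W^A_t(a)$ are
$F(a,0,0)$. So a non-zero submodule contains $\dd v$, by Lemma~\ref{L:flat} and
Proposition~\ref{P:R}(b). Now apply Lemma~\ref{L:odd}.

(b) The top of $I=I_t(2)$ contains $F(1,0,1)$ and $F(0,1,0)$, with opposite
parities. By Lemma~\ref{L:odd}, $\dd$ annihilates neither of them. A torsion-free
finitely generated $SL_4$-equivariant $R$-module of rank one embeds in its double
dual $R$, so it contains only the modules $F(0,0,k)$. Hence the even and the odd
part of $\dd I$ each have rank at least $2$. After extension of scalars to the field
of fractions of $R$, the module $I$ therefore contains a free
$\Lambda[d_1,\dots,d_4]$-module on four generators.
\end{proof}

\section{A long exact sequence.}

Let $\fp\subset\fg_0$ be the stabilizer of the line $\CC d_1$. Its even part is
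spanned by $x_1\p_1$ and the $x_i\p_j$ with $j\neq1$. Its odd part is spanned by
$\fb$ and the $\alpha_{1j}$. Since $(\ad d_1)^2=0$, we have
$[\fg_1,d_1]\subset\fp$. Hence
\[
\fq=\CC d_1\oplus\fp\oplus L_+
\]
is a subalgebra of $L$.

Fix $s\in\CC$. For $a\in\ZZ$ put $t=s-a$. Let $\chi_a$ be the character of the even
part of $\fp$ which has $s\ell_4$-weight $(a,0,0)$ and takes the value $t$ on $Y$.
Thus $\chi_{a+1}-\chi_a$ is the weight of $d_1$.

The bracket of two odd elements of $\fp$ is a closed $3$-form divisible by $d_1$,
and so is the bracket of $d_1$ with an odd element of $\fg_1$. The corresponding
vector fields are divergence-free and annihilate $x_1$, so $\chi_a$ vanishes on
them. Therefore $\chi_a$ extends by zero to a character of $\fq$. Put
\[
\Delta(a)=U(\fg_0)\otimes_{U(\fp)}\chi_a,\qquad
N(a)=U(L)\otimes_{U(\fq)}\chi_a .
\]

Let $v_a$ be the generator of $\Delta(a)$. The $\fq$-module induced from the
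character $\chi_a$ of $\fp+L_+$ has the basis $v_a$, $d_1v_a$. The second vector
spans a submodule with character $\chi_{a+1}$. Inducing to $L$ gives the exact
sequence
\begin{equation}\label{E:ses}
0\to N(a+1)\to M(\Delta(a))\to N(a)\to0,
\end{equation}
in which the generator of $N(a+1)$ goes to $d_1v_a$.

\begin{Lemma}\label{L:bott}
The non-zero modules $\Pi_j\Delta(a)$ are the following.

\textup{(a)} For $a\geq1$, $\Pi_0\Delta(a)=W^A_t(a)$. The exception is
$(a,t)=(2,0)$, where this module has a submodule $\CC$ with quotient $W^A_0(2)$.

\textup{(b)} $\Pi_3\Delta(-3)=W^A_t(1)$, and $\Pi_3\Delta(-4-c)=W^B_t(c)$ for
$c\geq0$. The exception is $(c,t)=(0,0)$, where this module has a submodule
$W^B_0(0)$ with quotient $\CC$.

\textup{(c)} If $s=0$, then $\Pi_0\Delta(0)=\Pi_1\Delta(0)=\CC$. If $s=-2$, then
$\Pi_2\Delta(-2)=\Pi_3\Delta(-2)=\CC$.
\end{Lemma}

\begin{proof}
The $s\ell_4$-module $\Delta(a)$ is filtered by four generalized Verma modules. They
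are induced from
$\Lambda^k\langle\alpha_{23},\alpha_{24},\alpha_{34}\rangle\otimes\chi_a$,
$k=0,1,2,3$, and their weights $\mu+\rho$ are
\[
(a+3,2,1,0),\quad(a+3,3,2,0),\quad(a+3,4,2,1),\quad(a+3,4,3,2).
\]
For $t=0$ the filtration splits, because $\fg_0/\CC Y$ is graded. In this case $\fa$
raises $k$ by one and $\fb$ lowers it by one. We apply (P4).

For $a\geq1$ only $\Pi_0$ occurs, and it is $(V\oplus V^*)\otimes F(a-1,0,0)$ as an
$s\ell_4$-module. It is generated by the $\fb$-invariant vector $v_a$, so it maps
onto $W^A_t(a)$. Comparing with Proposition~\ref{P:S}(b) gives (a).

For $a=-3-m$ with $m\geq0$ only $\Pi_3$ occurs, and it is
$(V\oplus V^*)\otimes F(0,0,m)$. Let $F=V$ if $m=0$ and $F=F(0,0,m-1)$ otherwise. No
component of $\fb\otimes F=S^2V\otimes F$ occurs in $\Pi_3$, so the component $F$ of
$\Pi_3$ is $\fb$-invariant. Proposition~\ref{P:S} now gives (b), except when $m=1$
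and $t=0$.

In that case the components for $k=0,1,2,3$ are $\CC$, $F(0,1,0)$, $F(1,0,1)$ and
$F(0,0,2)$. Since $\fb\otimes F(0,1,0)$ has no invariants, the component $F(0,1,0)$
is $\fb$-invariant and the last three components form a submodule. By its dimension
this submodule is $W^B_0(0)$.

For $a=-1$ nothing occurs. For $a=0$ the four pieces contribute one copy of $\CC$ to
each of $\Pi_0$ and $\Pi_1$. For $a=-2$ they contribute one copy to each of $\Pi_2$
and $\Pi_3$. These contributions survive when $t=0$, as the filtration splits. They
cancel when $t\neq0$, because $Y$ acts by zero on a one-dimensional $\fg_0$-module.
\end{proof}

Write $M^j(a)=M(\Pi_j\Delta(a))$ and $N^j(a)=\Pi_jN(a)$. From \eqref{E:ses}, (P1)
and (P3) we get the long exact sequence of $L$-modules
\begin{equation}\label{E:les}
\cdots\to N^j(a+1)\to M^j(a)\to N^j(a)\overset{\delta}{\to}N^{j-1}(a+1)\to
M^{j-1}(a)\to\cdots .
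\end{equation}
By induction on $j$, all $N^j(a)$ are finite. Their degrees lie in $s-a-\ZZ_+$.

\begin{Proposition}\label{P:seq}
We have $N^j(a)=0$ if $j\geq4$, if $j\geq1$ and $a+j\geq3$, and if $j\leq2$ and
$a+j\leq-1$. There are exact sequences
\begin{gather}
0\to N^0(a+1)\to M^0(a)\to N^0(a)\to0\qquad(a\geq2),\label{E:A}\\
0\to N^1(1)\to N^0(2)\to A_{s-1}(1)\to N^0(1)\to0,\label{E:A1}\\
0\to N^3(-2)\to A_{s+3}(1)\to N^3(-3)\to N^2(-2)\to0,\label{E:B1}\\
0\to N^3(a+1)\to M^3(a)\to N^3(a)\to0\qquad(a\leq-4).\label{E:B}
\end{gather}
If $s\neq0,-2$, then $N^1(1)=N^2(-2)=0$ and $N^3(-2)\cong N^0(1)$. If $s=0$ or
$s=-2$, there is an exact sequence
\begin{equation}\label{E:six}
0\to N^1(1)\to O\to N^3(-2)\to N^0(1)\to O\to N^2(-2)\to0 .
\end{equation}
\end{Proposition}

\begin{proof}
The map $\delta:N^{j+1}(a-1)\to N^j(a)$ is onto when $M^j(a-1)=0$. By
Lemma~\ref{L:bott} this holds in the first two ranges. These ranges are stable under
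$(j,a)\mapsto(j+1,a-1)$, and $N^j=0$ for $j>6$, so $N^j(a)=0$ there. In the third
range $M^j(a)=0$, so $\delta$ is injective on $N^j(a)$, and we descend in the same
way to $j=-1$. The sequences \eqref{E:A}--\eqref{E:B} are now pieces of
\eqref{E:les}.

If $M^j(a)=0$ for all $j$, then $N^j(a)\cong N^{j-1}(a+1)$ for all $j$. For
$s\neq0,-2$ this applies to $a=-2,-1,0$ and gives the three assertions. For $s=0$ it
gives $N^j(0)\cong N^{j+2}(-2)$, and \eqref{E:six} is the sequence \eqref{E:les}
with $a=0$. For $s=-2$ it gives $N^j(-1)\cong N^{j-2}(1)$, and \eqref{E:six} is the
sequence \eqref{E:les} with $a=-2$.
\end{proof}

Characters are taken with respect to $g\ell_4$, without signs. The variable $q$
records the degree, and $z_1,\dots,z_4$ record the $s\ell_4$-weight, with
$z_1z_2z_3z_4=1$. Let $[a,b,c]$ be the character of $F(a,b,c)$, and put
\[
\Lambda=\prod_i(1+q^{-1}z_i),\qquad D=\prod_i(1-q^{-1}z_i^{-1}),\qquad
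\Phi_t=\frac{q^t\,([1,0,0]+[0,0,1])}{D}.
\]
Then $\ch M(W)=\ch W\cdot\Lambda/D$. Expanding $\Lambda-D$ gives
\begin{equation}\label{E:chO}
\ch O=1+\Phi_{-1}+\Phi_{-3}.
\end{equation}
Put $P_0=1$ and
\begin{align*}
P_m&=[m,0,0]+q^{-1}[m-1,1,0]+q^{-2}[m-1,0,1]+q^{-3}[m-1,0,0]&&(m\geq1),\\
P'_m&=[0,0,m]+q^{-1}[1,0,m]+q^{-2}[0,1,m]+q^{-3}[0,0,m+1]&&(m\geq0).
\end{align*}

\begin{Lemma}\label{L:euler}
Let $e(a)=\sum_j(-1)^j\ch N^j(a)$. Then $e(a)=\Phi_tP_{a-1}$ for $a\geq1$, and
$e(a)=-\Phi_tP'_{-3-a}$ for $a\leq-3$.
\end{Lemma}

\begin{proof}
By \eqref{E:les} and Lemma~\ref{L:bott}, the sum $e(a)+e(a+1)$ equals
$\Phi_t\Lambda\,[a-1,0,0]$ for $a\geq1$. It is zero for $a=0,-1,-2$, and it equals
$-\Phi_t\Lambda\,[0,0,-3-a]$ for $a\leq-3$. The Pieri rule gives
\[
\Lambda\,[m,0,0]=P_m+q^{-1}P_{m+1},\qquad
\Lambda\,[0,0,m+1]=P'_{m+1}+q^{-1}P'_m,\qquad \Lambda=P'_0+q^{-4}
\]
for $m\geq0$. The degrees occurring in $e(a)$ tend to $-\infty$ as $a\to+\infty$, so
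the first formula follows by telescoping. In particular
$e(-2)=-e(1)=-\Phi_{s-1}$, and the second formula follows by descending induction.
\end{proof}

\section{Composition factors of degenerate modules.}

\begin{Theorem}\label{T:factors}
The modules $A_t(a)$, $B_t(c)$ and $O$ are degenerate. Each has an irreducible
socle, and each composition factor occurs once. The factors are as follows.
\[
\begin{array}{l|c|c|c}
\text{module}&\text{head}&\text{middle factor}&\text{socle}\\ \hline
A_t(a),\ a\geq3&I_t(a)&\text{none}&I_{t-1}(a+1)\\
A_t(2)&I_t(2)&I_{t-3}(1)&I_{t-1}(3)\\
A_t(1)&I_t(1)&I_{t-1}(2)&I_{t-4}(1)\\
B_t(0)&J_t(0)&I_{t-1}(1)&I_{t-2}(2)\\
B_t(c),\ c\geq1&J_t(c)&\text{none}&J_{t-1}(c-1)\\
O&\CC&I_{-1}(1)&I_{-3}(1)
\end{array}
\]
There are ten exceptions, none of which affects the head or the socle.
\begin{itemize}
\item In $A_0(2)$ and $B_0(0)$ the middle factor is absent.
\item $A_2(2)$, $A_3(1)$, $B_4(0)$ and $B_1(1)$ have the additional factor $\CC$.
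\item $A_1(1)$ and $B_2(0)$ have the additional factors $\CC$ and $I_{-1}(1)$.
\item $A_{-2}(2)$ and $A_{-1}(1)$ have the additional factor $I_{-3}(1)$.
\end{itemize}
\end{Theorem}

The proof rests on four lemmas. We use repeatedly that the character of a finite
module determines its composition factors over $W_4$.

\begin{Lemma}\label{L:small}
A finite module with character $\Phi_t$ is isomorphic to $I_t(1)$.
\end{Lemma}

\begin{proof}
Its top is $V\oplus V^*$, and $V$ is $\fb$-invariant because $S^2V\otimes V$ contains
neither $V$ nor $V^*$. So the top is $W^A_t(1)$, and $I_t(1)$ is a composition
factor.

Now $\Phi_t$ is the sum of the characters of the Verma modules over $W_4$ with tops
$V$ and $V^*$ in degree $t$. The heads of both are $W_4$-factors of $I_t(1)$. By
Proposition~\ref{P:R}(a), the remaining $L$-factors have total character $0$, or
$\ch Z_1$ with $t=-1$, or $\ch Z_3$ with $t=-3$.

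The tops of $Z_1$ and $Z_3$ are irreducible $s\ell_4$-modules, of degrees $-2$ and
$-4$. Such a space is not a $\fg_0$-module. Indeed, the odd part of $\fg_0$ would act
on it by zero, and then so would $Y$. So there are no remaining factors.
\end{proof}

Let $O^+=U(\fg_{-1})\fg_{-1}$ be the maximal submodule of $O$.

\begin{Lemma}\label{L:O}
\textup{(a)} The non-zero submodules of $O$ are $O\supset O^+\supset I_{-3}(1)$, and
$O^+/I_{-3}(1)=I_{-1}(1)$.

\textup{(b)} If $s\neq0$, then $N^1(1)=0$ and $N^0(1)=I_{s-1}(1)$. If $s=0$, then
$N^1(1)=I_{-3}(1)$ and $N^0(1)=O^+$. For all $t$ we have $\ch I_t(1)=\Phi_t$.

\textup{(c)} If $s=0$, then $N^3(-2)=O/I_{-3}(1)$ and $N^2(-2)=\CC$. If $s=-2$, then
$N^3(-2)$ contains $O$, with quotient $0$ or $I_{-3}(1)$.
\end{Lemma}

\begin{proof}
The module $O^+$ is generated by its top $\fg_{-1}$. So it has a unique maximal
submodule $O'$, and $O^+/O'=I_{-1}(1)$. By \eqref{E:chO}, the $W_4$-factors of $O'$
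are among $Z_1$ and the factors of $\Phi_{-3}$. If $Z_1$ were one of them, its top
would be the top of $O'$, which we have just seen to be impossible. Hence
$\ch O'\leq\Phi_{-3}$.

Take $s=0$. By \eqref{E:six} the module $N^1(1)$ embeds in $O$. By \eqref{E:A1} its
degrees are at most $-2$, so it lies in $O'$. Lemma~\ref{L:euler} gives
\[
\ch N^0(1)=\Phi_{-1}+\ch N^1(1)\leq\Phi_{-1}+\Phi_{-3}=\ch O^+ .
\]
On the other hand, the image of $N^0(1)\to O$ is generated by $d_1$, so it is $O^+$.
Therefore $N^0(1)=O^+$, and $N^1(1)=O'$ has character $\Phi_{-3}$. With
Lemma~\ref{L:small} and \eqref{E:six}, this proves (a), the formula
$\ch I_{-1}(1)=\Phi_{-1}$, and all the assertions for $s=0$.

For $s=-2$ the module $N^1(1)$ embeds in $O$ and has degrees at most $-4$. It is zero
by (a). Thus $N^1(1)=0$ for all $s\neq0$, and then $N^0(1)$ has character
$\Phi_{s-1}$. Lemma~\ref{L:small} completes the proof of (b), and \eqref{E:six}
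completes that of (c).
\end{proof}

By \eqref{E:B1} with $s=-2$, the module $O$ embeds in $A_1(1)$. The degree zero
component of $A_1(1)$ is $\fg_{-1}\otimes\fg_{-1}^*$, whose $\fg_0$-invariants are
one-dimensional. Hence
\begin{equation}\label{E:inj}
\text{every non-zero morphism $O\to A_1(1)$ is injective, and all have the same image.}
\end{equation}

\begin{Lemma}\label{L:tails}
\textup{(a)} $N^0(a)=I_t(a)$ for $a\geq3$.

\textup{(b)} $N^3(-4-c)=J_t(c)$ for $c\geq0$. The exception is $(c,t)=(0,0)$, where
this module contains $J_0(0)$ with quotient $\CC$.
\end{Lemma}

\begin{proof}
(a) By \eqref{E:A} and (P2), $N^0(a)$ is the submodule of $M^0(a-1)$ generated by
$d_1v_{a-1}$. If $M^0(a-1)$ is a Verma module, Corollary~\ref{C:soc}(a) shows that
$N^0(a)$ is irreducible.

The only other case is $a=3$, $s=2$. Then $M^0(2)$ contains $O$ with quotient
$A_0(2)$. The kernel $N^0(3)$ of the map $M^0(2)\to A_1(1)$ has negative degrees, so
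this map is non-zero on $O$. By \eqref{E:inj}, $N^0(3)\cap O=0$. So $N^0(3)$ embeds
in $A_0(2)$, and the same corollary applies.

(b) By (a) and \eqref{E:A}, the modules $A_t(a)$ with $a\geq3$ have length two. By
Lemma~\ref{L:dual}(a), the modules $B_t(c)$ with $c\geq1$ then have exactly two
factors different from $\CC$. By \eqref{E:B}, each $N^3(a)$ with $a\leq-4$ is
torsion-free and has top $\Pi_3\Delta(a)$. It follows that each of them has exactly
one factor different from $\CC$.

A non-zero torsion-free quotient of $B_t(c)$ with only one such factor is
irreducible. This proves (b) for $(c,t)\neq(0,0)$. In the remaining case it shows
that the image of $B_0(0)$ in $N^3(-4)$ is $J_0(0)$. The quotient by this image is a
non-zero quotient of $O$ with only trivial factors, so it is $\CC$.
\end{proof}

The module $A_t(1)$ occurs both in \eqref{E:A1}, with $s=t+1$, and in \eqref{E:B1},
with $s=t-3$. Let $U_t\subset A_t(1)$ be the image of $N^0(2)$ in the first
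sequence. Let $X_t\subset A_t(1)$ be the image of $N^3(-2)$ in the second. By
Lemma~\ref{L:O} and Proposition~\ref{P:seq},
\begin{equation}\label{E:UX}
\begin{aligned}
&A_t(1)/U_t=I_t(1)\quad(t\neq-1),&\qquad&A_{-1}(1)/U_{-1}=O^+,\\
&X_t=I_{t-4}(1)\quad(t\neq1,3),&&X_3=O/I_{-3}(1),\qquad X_1\supset O .
\end{aligned}
\end{equation}

\begin{Lemma}\label{L:mid}
For all $t$ we have $X_t\subset U_t$, and $U_t/X_t=I_{t-1}(2)$ is the socle of
$B_{t+1}(0)$. Moreover $X_1=O$, and $N^2(-2)=O/I_{-3}(1)$ for $s=-2$.
\end{Lemma}

\begin{proof}
For $t\neq-1$ the submodule $U_t$ is maximal, so it contains the proper submodule
$X_t$. For $t=-1$ the inclusion holds because $I_{-5}(1)$ is not a factor of $O^+$.
Put $H_t=U_t/X_t$. Since $\rk A_t(1)=128$, we get from \eqref{E:UX} and
Lemma~\ref{L:O}(c) that $0<\rk H_t\leq120$.

The module $H_t$ is a quotient of $M^0(2)$, taken with $s=t+1$. If $t=1$, the
submodule $O$ of $M^0(2)$ maps into $X_1$, by \eqref{E:inj}. So in all cases $H_t$ is
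a quotient of $A_{t-1}(2)$.

By \eqref{E:B1} and \eqref{E:B}, $H_t$ is also a submodule of $M^3(-4)$, taken with
$s=t-3$. If $t=-1$, it maps to zero in the quotient $O$ of $M^3(-4)$, because its head
$I_{-2}(2)$ is not a factor of $O$. So in all cases $H_t\subset B_{t+1}(0)$.

By Lemma~\ref{L:dual}(b), the socle of $B_{t+1}(0)$ is irreducible of rank
$\rk I_{-t-1}(2)$, and it lies in $H_t$. By Corollary~\ref{C:soc}(b), the head and
the socle of $H_t$ both have rank at least $64$. Since $\rk H_t<128$, the module
$H_t$ is irreducible.

In particular, for $t=-1$ we obtain
\[
\rk I_0(2)=\rk H_{-1}=128-16-8=104 .
\]
But $I_0(2)=H_1$ has rank $120-\rk X_1$. So $\rk X_1=16$, and $X_1=O$ by
Lemma~\ref{L:O}(c). The last assertion follows from \eqref{E:six}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:factors}]
The module $O$ is described in Lemma~\ref{L:O}(a). The factors of $A_t(a)$, $a\geq3$,
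and of $B_t(c)$, $c\geq1$, are given by \eqref{E:A}, \eqref{E:B} and
Lemma~\ref{L:tails}. Those of $A_t(1)$ are given by \eqref{E:UX} and
Lemma~\ref{L:mid}.

For $s=t+2$, the sequences \eqref{E:A} and \eqref{E:A1} show that the factors of
$M^0(2)$ are $I_{t-1}(3)$ and those of $U_{t+1}$ and $N^1(1)$. This gives $A_t(2)$.
For $t=0$ one removes the factors of the submodule $O$.

For $s=t-4$, the sequences \eqref{E:B} and \eqref{E:B1} show that the factors of
$M^3(-4)$ are those of $N^3(-4)$, $A_{t-1}(1)/X_{t-1}$ and $N^2(-2)$. This gives
$B_t(0)$. For $t=0$ one removes the factors of the quotient $O$.

In each case we have exhibited the module in the last column of the table as a
submodule. It is the socle by Lemmas~\ref{L:dual}(b) and~\ref{L:O}(a).
\end{proof}

\section{Characters, morphisms and homology.}

\begin{Theorem}\label{T:char}
An irreducible continuous $L_0$-locally finite $E(4,4)$-module is $\CC$, one of the
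modules $I_t(a)$ and $J_t(c)$, or a Verma module $M(W)$, with character
$\ch W\cdot\Lambda/D$. For all $t\in\CC$,
\begin{align*}
\ch I_t(1)&=\Phi_t,\\
\ch I_t(2)&=\Phi_t\bigl([1,0,0]+q^{-1}[0,1,0]+q^{-2}[0,0,1]\bigr)-\varepsilon_t,\\
\ch I_t(a)&=\Phi_tP_{a-1}\qquad(a\geq3),\\
\ch J_t(c)&=\Phi_tP'_{c+1}-\delta_{c,0}\,\delta_{t,0}\qquad(c\geq0).
\end{align*}
Here $\varepsilon_2=1$, $\varepsilon_0=1+\Phi_{-1}$, $\varepsilon_{-2}=\Phi_{-3}$, and
$\varepsilon_t=0$ otherwise. The rank of $I_t(1)$ is $8$. The rank of $I_t(2)$ is
$104$ for $t=0,-2$ and $112$ otherwise. For $a\geq3$,
\[
\rk I_t(a)=\rk J_t(a-3)=\tfrac83\,(2a+1)(2a^2+2a-3).
\]
\end{Theorem}

\begin{proof}
The first sentence is Theorem~\ref{T:irr}, and the first formula is
Lemma~\ref{L:O}(b). The second follows from $\ch A_{t+1}(1)=\Phi_{t+1}\Lambda$ by
subtracting the other factors listed in Theorem~\ref{T:factors}. The last two follow
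from Lemmas~\ref{L:euler} and~\ref{L:tails}, with the vanishing in
Proposition~\ref{P:seq}. The rank is the value of $D\cdot\ch$ at $q=z_i=1$.
\end{proof}

Thus the non-trivial irreducible modules of least rank form a one-parameter family
$I_t(1)$. Its member $I_1(1)$ is the coadjoint module.

\begin{Theorem}\label{T:mor}
Up to scalar factors, the non-zero morphisms between Verma modules are the
identities and the following.
\[
\begin{array}{ll|l}
\text{morphism}&&\text{composition factors of the image}\\ \hline
A_{t-1}(a+1)\to A_t(a)&a\geq2&I_{t-1}(a+1)\\
B_{t-1}(c-1)\to B_t(c)&c\geq1&J_{t-1}(c-1)\\
A_{t-4}(1)\to A_t(1)&&I_{t-4}(1)\\
A_{t-2}(2)\to B_t(0)&&I_{t-2}(2)\\
A_{-3}(1)\to O&&I_{-3}(1)\\
A_{t-1}(2)\to A_t(1)&t\neq1&I_{t-1}(2),\ I_{t-4}(1),\ \text{and $\CC$ if $t=3$}\\
A_{t-1}(1)\to B_t(0)&t\neq0&I_{t-1}(1),\ I_{t-2}(2)\\
A_{-1}(1)\to O&&I_{-1}(1),\ I_{-3}(1)\\
O\to A_1(1)&&\CC,\ I_{-1}(1),\ I_{-3}(1)\\
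O\to A_3(1)&&\CC,\ I_{-1}(1)\\
A_{-1}(1)\to A_1(1)&&I_{-1}(1),\ I_{-3}(1)
\end{array}
\]
\end{Theorem}

\begin{proof}
In the first five rows the head of the source is the socle of the target. The next
two morphisms have the images $U_t$ and $A_{t-1}(1)/X_{t-1}$. The following three
have the images $O^+$, $X_1$ and $X_3$. The last one is the composition
$A_{-1}(1)\to O\to A_1(1)$.

The dimension of $\Hom(M(W),M')$ is at most the multiplicity of $I(W)$ in $M'$, which
is at most one for a Verma module $M'$. If this space is non-zero, then $I(W)$ is a
factor of $M'$ and the socle of $M'$ is a factor of $M(W)$. We run through the targets
using Theorem~\ref{T:factors}.

The socles of $A_t(a)$, $a\geq2$, and of $B_t(c)$, $c\geq1$, each occur in just one
other Verma module, the listed source. The socle of $B_t(0)$ occurs elsewhere only in
$A_{t-2}(2)$ and $A_{t-1}(1)$, and $I_{-1}(1)$ is not a factor of $B_0(0)$. For the
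targets $A_t(1)$ and $O$, the table accounts for all factors except $I_0(2)$ in
$A_1(1)$ and $I_{-3}(1)$ in $A_{-1}(1)$. These two give no morphisms, because
$I_{-3}(1)$ is not a factor of $A_0(2)$ and $I_{-5}(1)$ is not a factor of
$A_{-3}(1)$.
\end{proof}

\begin{Theorem}\label{T:hom}
\textup{(a)} Let $M_1\overset{\varphi}{\to}M_2\overset{\psi}{\to}M_3$ be non-zero
morphisms of Verma modules. Then $\psi\varphi=0$ if and only if the head of $M_1$ is
not a factor of the image of $\psi$. In this case the factors of the homology at
$M_2$ are the factors of $M_2$ \textup{(}Theorem~\ref{T:factors}\textup{)} which occur
in neither image \textup{(}Theorem~\ref{T:mor}\textup{)}.

\textup{(b)} For every $t$ there is a complex
\[
\cdots\to A_{t-2}(4)\to A_{t-1}(3)\to A_t(2)\to B_{t+2}(0)\to B_{t+3}(1)\to
B_{t+4}(2)\to\cdots .
\]
Its homology has the following composition factors, and it vanishes at all other
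terms.
\[
\begin{array}{c|c|c|c}
&\text{at }A_t(2)&\text{at }B_{t+2}(0)&\text{at }B_{t+3}(1)\\ \hline
t\neq0,\pm2&I_{t-3}(1)&I_{t+1}(1)&0\\
t=2&I_{-1}(1),\ \CC&I_3(1),\ \CC&0\\
t=0&0&I_1(1),\ \CC,\ I_{-1}(1)&0\\
t=-2&I_{-5}(1),\ I_{-3}(1)&0&\CC
\end{array}
\]

\textup{(c)} For $t\neq1,-5$ there is a complex
\[
\cdots\to A_{t-2}(3)\to A_{t-1}(2)\to A_t(1)\to A_{t+4}(1)\to B_{t+5}(0)\to
B_{t+6}(1)\to\cdots .
\]
It is exact unless $t=-1$ or $t=-3$. For $t=-1$ its homology is $I_{-3}(1)$ at
$A_{-2}(2)$ and at $A_{-1}(1)$, and $\CC$ at $A_3(1)$ and at $B_4(0)$. For $t=-3$ its
homology is $O/I_{-3}(1)$ at $A_1(1)$ and at $B_2(0)$. In both cases it vanishes
elsewhere.
\end{Theorem}

\begin{proof}
If $\psi\varphi\neq0$, the head of $M_1$ is a factor of the image of $\psi$. If
$\psi\varphi=0$, it is a factor of $\ker\psi$. It is then not a factor of the image,
because $M_2$ is multiplicity-free. This proves (a). Parts (b) and (c) follow from (a)
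and the two tables. For $t=-3$ the two homology modules in (c) are $X_1/I_{-3}(1)$ and
$N^2(-2)$, which were found in Lemma~\ref{L:mid}.
\end{proof}

\begin{remark}
For $t=1$ and $t=-5$ the complex in (c) also exists and is exact, provided that
$A_0(2)$ is replaced by $M^0(2)$ and $B_0(0)$ by $M^3(-4)$. This is
Proposition~\ref{P:seq} with $s=2$ and $s=-4$. For every $t$ the left half of the
complex comes from $\Pi_0$ and the right half from $\Pi_3$. When $t\neq-1,-3$, the
morphism of degree four joining them is obtained by inverting the three connecting
isomorphisms $N^3(-2)\to N^2(-1)\to N^1(0)\to N^0(1)$.
\end{remark}

\end{document}
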